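\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\seq}{\mathsf{seq}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
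\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\begin{document}

\title[Sharp Gaussian approximation of Ridge(less) estimators]{Sharp Gaussian Approximation of Ridge(less) Estimators in Every Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gaussian sequence model, Lindeberg method, minimum norm interpolator, ridge regression, universality}

\begin{abstract}
Han and Xu proved that, when sample size and dimension are comparable, Lipschitz functions of the Ridge(less) estimator behave as they do in a Gaussian sequence model. For non-Gaussian designs their theorem excludes a set of signals and has a polynomial probability bound.

We prove this approximation for designs with independent sub-gaussian entries and for every sample size $m$, dimension, covariance, signal, noise level and penalty. A relative error $\epsilon$ has probability at most $Ce^{-N\epsilon^2/C}$. Here $N=m-\tr\big(\Sigma^2(\Sigma+\tau I)^{-2}\big)$, $\tau$ is the effective regularization, and $C$ depends only on the sub-gaussian constant. The exponent is optimal, up to the interpolation threshold. In the proportional regime this gives the rate $n^{-1/2}$ for all signals. Outside that regime it proves the extension conjectured by Han and Xu, under the condition $N\to\infty$, which cannot be dropped.
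\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Suppose that $m$ observations on $n$ features follow the linear model
\[
Y=X\mu_0+\xi,\qquad X=Z\Sigma^{1/2}\in\R^{m\times n},
\]
where $Z$ has independent standardized entries and the errors have variance $\sigma_\xi^2$. We study the \emph{Ridge estimator}
\[
\hat\mu_\eta=(X^\top X+n\eta I)^{-1}X^\top Y,\qquad \eta>0,
\]
and, for $m<n$, the \emph{Ridgeless estimator} $\hat\mu_0=\lim_{\eta\downarrow0}\hat\mu_\eta$.

Han and Xu \cite{HX} compared $\hat\mu_\eta$ with a Gaussian vector $\hat\mu^{\seq}_\eta$, the Ridge estimator of a sequence model whose noise and penalty solve a fixed point equation. Assume that $m\asymp n$, that the spectrum of $\Sigma$ and the noise level are controlled, and that $(m/n,\eta)$ stays away from the interpolation threshold $(1,0)$. For a $1$-Lipschitz $\mathsf g:\R^n\to\R$, Theorems 2.2 and 2.3 of \cite{HX} state that
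\begin{equation}\label{eq:HX}
\Prob\Big(\sup_\eta\big|\mathsf g(\hat\mu_\eta)-\E\mathsf g(\hat\mu_\eta^{\seq})\big|\ge\epsilon\Big)\le
\begin{cases}
Cne^{-n\epsilon^4/C},&Z\text{ Gaussian},\\
C\epsilon^{-13}n^{-1/6+3\vartheta},&Z\text{ sub-gaussian},
\end{cases}
\end{equation}
where $\vartheta>0$ is small. The second bound is informative only for $\epsilon\gg n^{-1/78}$. It also requires a delocalization condition on $\mu_0$, which fails, for instance, when $\Sigma=I$ and $\mu_0$ is a coordinate vector. Han and Xu leave exponential bounds for non-Gaussian designs open \cite[Remark 2]{HX}. They also conjecture that the approximation holds beyond $m\asymp n$, as long as the $\ell_2$ risk is of larger order than $m^{-1/2}$ \cite[Section 1.5.1]{HX}.

\subsection{One inequality for all regimes}

Let $\tau$ be the effective regularization, and let $\beta^2$ be the sum of $\sigma_\xi^2$ and the prediction risk of the sequence model. The accuracy of the approximation is governed by the \emph{effective sample size}
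\[
N=m-\tr\big(\Sigma^2(\Sigma+\tau I)^{-2}\big).
\]
Theorem \ref{thm:main} shows that if $\mathsf g$ is $1$-Lipschitz for the norm $\|(\Sigma+\tau I)^{1/2}\cdot\|$, then
\begin{equation}\label{eq:intro}
\Prob\big(|\mathsf g(\hat\mu_\eta)-\E\mathsf g(\hat\mu_\eta^{\seq})|>\beta\epsilon\big)\le Ce^{-N\epsilon^2/C},\qquad 0<\epsilon\le1.
\end{equation}
The constant $C$ does not depend on $m,n,\Sigma,\mu_0,\sigma_\xi$ or $\eta$. This has three consequences.
\begin{enumerate}
\item In the setting of \cite{HX}, both bounds in \eqref{eq:HX} improve to $Cne^{-n\epsilon^2/C}$, for every signal in the unit ball (Corollary \ref{cor:uniform}).
\item The conjectured extension holds whenever $N\to\infty$ (Remark \ref{rem:conj}).
\item The interpolation threshold may be approached. For $\Sigma=I$ and $\eta=0$ we have $N=m(n-m)/n$, and the exponent in \eqref{eq:intro} is optimal for all $m<n$ (Proposition \ref{prop:lower}).
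\end{enumerate}
We treat the estimator only. The companion statements of \cite{HX} on the residual vector are not addressed here.

\subsection{Further literature}

\subsubsection{Relation to other distributional results}
Analogues of \eqref{eq:HX} for the Lasso with Gaussian design are in \cite{MM,CMW}, and universality for isotropic designs is in \cite{HS}. Entrywise laws are studied in \cite{BHX,Han}, and linear functionals in \cite{Lou}. Reeves \cite{Ree} couples finitely many iterates of a first order method with their state evolution, with sub-gaussian error, when the matrix is Gaussian. In \eqref{eq:intro} the test function need not be convex or separable, and the design may be discrete. For such functions even the concentration of $\mathsf g(\hat\mu_\eta)$ does not follow directly from the standard inequalities.

\subsubsection{Relation to risk formulae}
Cheng and Montanari \cite{CM} extended the formulae of \cite{HMRT} for the bias and variance beyond the proportional regime. Their bounds concern these two scalars and depend on further spectral parameters. For the variance they can be sharper than what \eqref{eq:intro} gives.

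\subsubsection{Origins of the method}
Adding rows one at a time while lowering a regularization parameter is the method of \cite{CM}. An interpolation that trades observations for curvature and a Gaussian linear field is used by Zhang, Louart, Tiomoko and Liao \cite{ZLTL} to find limiting prediction laws. Our interpolation is of this kind, with a field of random variance that is not exactly Gaussian. Moment matching by variables with a Gaussian component is standard in random matrix theory \cite{EYY}. Our smallest eigenvalue bound uses the barrier method \cite{BSS,SV} with the gap-restoring shifts of Chafa\"i and Tikhomirov \cite{CT}. The main new ingredients are a decoupling estimate (Lemma \ref{lem:decouple}) and a cancellation in the resolvent recursion (Proposition \ref{prop:resolvent}).

\subsection{Organization}
Section \ref{sec:results} states the results, and Section \ref{sec:outline} sets up and outlines the proof. A priori estimates are in Section \ref{sec:apriori}. Section \ref{sec:step} replaces one observation, and Section \ref{sec:main} sums the replacements. Section \ref{sec:rest} proves the remaining statements.

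\subsection{Notation}
We write $\|\cdot\|$ and $\|\cdot\|_4$ for the $\ell_2$ and $\ell_4$ norms, and $\|\cdot\|_{\op},\|\cdot\|_F,\|\cdot\|_{\tr}$ for the operator, Frobenius and trace norms. A scalar added to a matrix means a multiple of $I$. Moment and Orlicz norms are $\|\cdot\|_{L^p},\|\cdot\|_{\psi_1},\|\cdot\|_{\psi_2}$; for a random vector they refer to its length. $W_2$ is the quadratic Wasserstein distance. The vector $g\sim\mathcal N(0,I_n)$ is independent of all else, and $\E_g$ integrates over $g$ only. Constants $C,c>0$, and those in $O(\cdot)$, depend only on the constant $K$ below.

\section{Distribution of Ridge(less) estimators}\label{sec:results}

\subsection{Working assumptions}

\begin{assumption}\label{ass}
The matrix $\Sigma$ is positive definite. The variables $Z_{ij},\xi_i$ are independent and centered, with $\E Z_{ij}^2=1$, $\E\xi_i^2=\sigma_\xi^2\ge0$, $\|Z_{ij}\|_{\psi_2}\le K$ and $\|\xi_i\|_{\psi_2}\le K\sigma_\xi$.
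\end{assumption}

\subsection{The sequence model}
Let $\eta>0$, or let $\eta=0$ and $m<n$. Let $\tau>0$ be the unique solution of
\[
m-n\eta/\tau=\tr S,\qquad S=\Sigma(\Sigma+\tau)^{-1}.
\]
Put
\[
b=(I-S)\Sigma^{1/2}\mu_0,\quad N=m-\tr S^2,\quad
\beta^2=\frac mN\big(\sigma_\xi^2+\|b\|^2\big),\quad
\|x\|_\eta=\|(\Sigma+\tau)^{1/2}x\|,
\]
and
\[
\hat\mu_\eta^{\seq}=(\Sigma+\tau)^{-1}\Sigma^{1/2}\big(\Sigma^{1/2}\mu_0+\beta g/\sqrt m\big).
\]
This is the sequence model estimator of \cite{HX}. In their notation, $\tau=\tau_{\eta,*}$ and $\beta^2=(m/n)\gamma_{\eta,*}^2$.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass} there is $C=C(K)$ such that, for every $\mathsf g:\R^n\to\R$ that is $1$-Lipschitz for $\|\cdot\|_\eta$ and every $\epsilon\in(0,1]$,
\[
\Prob\big(|\mathsf g(\hat\mu_\eta)-\E\mathsf g(\hat\mu_\eta^{\seq})|>\beta\epsilon\big)\le Ce^{-N\epsilon^2/C}.
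\]
Moreover, the two estimators can be coupled so that
$\E\big[\|\hat\mu_\eta-\hat\mu_\eta^{\seq}\|_\eta\wedge\beta\big]\le C\beta/\sqrt N$.
\end{theorem}

The norm $\|x\|_\eta$ dominates both $\|\Sigma^{1/2}x\|$ and $\sqrt\tau\|x\|$, so the theorem covers prediction and estimation. As in \cite{HX}, let $\Xi_K=[0,K]$ if $n/m\ge1+1/K$, and $\Xi_K=[1/K,K]$ otherwise.

\begin{corollary}\label{cor:uniform}
Suppose in addition that $m/n,\sigma_\xi^2\in[1/K,K]$, $\|\Sigma\|_{\op}\le K$ and $\tr(\Sigma^{-1})\le Kn$. Then for every $\mathsf g$ that is $1$-Lipschitz for $\|\cdot\|$ and every $\epsilon\in(0,1]$,
\[
\sup_{\|\mu_0\|\le1}\Prob\Big(\sup_{\eta\in\Xi_K}\big|\mathsf g(\hat\mu_\eta)-\E\mathsf g(\hat\mu_\eta^{\seq})\big|\ge\epsilon\Big)\le Cne^{-n\epsilon^2/C}.
\]
For a single $\eta\in\Xi_K$ the prefactor $n$ can be omitted.
\end{corollary}

\begin{proposition}\label{prop:lower}
Let $Z$ and $\xi$ be Gaussian, $\sigma_\xi>0$, $\Sigma=I$, $\mu_0=0$, $\eta=0$ and $m<n$. There are universal $c,C>0$ such that for all $x\in\R$ and $\epsilon\in(0,1]$,
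\[
\Prob\big(\big|\|\hat\mu_\eta\|_\eta-x\big|>\beta\epsilon\big)\ge ce^{-CN\epsilon^2}.
\]
\end{proposition}

\begin{remark}\label{rem:conj}
The prediction risk of the sequence model is $\bar R=\|b\|^2+\beta^2\tr(S^2)/m=\beta^2-\sigma_\xi^2$. Considering the cases $N\le m/2$ and $N>m/2$ separately gives
\[
\frac{\beta^2/N}{\bar R}\le\frac2N+\frac{2\sigma_\xi^2}{m\bar R}.
\]
So the error in Theorem \ref{thm:main} is negligible against $\bar R^{1/2}$ once $\bar R^{1/2}\gg\sigma_\xi m^{-1/2}$ and $N\to\infty$. The first condition is the one conjectured in \cite{HX}. By Proposition \ref{prop:lower}, the second cannot be dropped.
\end{remark}

\section{Proof outline}\label{sec:outline}

\subsection{Technical tools}
We use the following known facts.
\begin{enumerate}
\item[(T1)] (Hanson--Wright \cite{RV}.) If $z$ has independent centered coordinates of variance $1$ and $\psi_2$ norm at most $C$, then
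\[
\Prob(|z^\top Az-\tr A|>x)\le2\exp\big(-c\min\{x^2/\|A\|_F^2,\ x/\|A\|_{\op}\}\big).
\]
\item[(T2)] (Bernstein.) Suppose a martingale starts at $0$ and its increments have conditional $\psi_1$ norms at most $b_j$. Its maximal absolute value exceeds $x$ with probability at most $2\exp(-c\min\{x^2/\sum b_j^2,\ x/\max b_j\})$.
\item[(T3)] (Rio \cite{Rio}; see also \cite{Bob}.) If $x_i$ are independent and centered with total variance $s^2$, then $W_2(\sum x_i,\mathcal N(0,s^2))\le C(\sum\E x_i^4)^{1/2}/s$.
\item[(T4)] (Lasry--Lions \cite{LL}, followed by mollification.) Let $f_0$ be bounded and $1$-Lipschitz on a Euclidean space, and let $s>0$. There is a smooth $1$-Lipschitz $f$ with $f_0\le f\le f_0+2s$ and $\|\nabla^2f\|_{\op}\le1/s$.
\item[(T5)] (\cite{BGMZ}.) The convolution of $\mathcal N(0,1/2)$ with a law on $[-C,C]$ satisfies a logarithmic Sobolev inequality with constant depending only on $C$. Hence products of such laws have Gaussian concentration for Lipschitz functions.
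\end{enumerate}
We also use, without comment, that $\|Tx\|_{L^p}\le C_p\|T\|_F\max_j\|x_j\|_{L^p}$ for $p\ge2$ when $x$ has independent centered coordinates.

\subsection{Reparametrization and further notation}
Until the end of Section \ref{sec:main} we take $\eta>0$. We assume that $N$ exceeds a large constant, since otherwise the theorem is trivial. The case $\beta=0$ is trivial too, so we rescale $(\mu_0,\xi)$ to get $\beta=1$. Put
\[
a=\frac{n\eta}{m\tau},\quad d=\frac{\tr S^2}m,\quad D=m\tau\Sigma^{-1},\quad N_k=N+k,\quad q_k=\frac d{N+kd},\quad\|w\|_*=\|S^{-1/2}w\|.
\]
Then $D+m=mS^{-1}$, and for $0\le k\le m$,
\begin{equation}\label{eq:basic}
a=1-\frac{\tr S}m\le\frac Nm=1-d=\sigma_\xi^2+\|b\|^2,\qquad \frac{N_k}2\le N+kd\le N_k\le2m.
\end{equation}
Let $z_i$ be the rows of $Z$. The system with observations $1,\dots,k$ removed is described by
\begin{gather*}
H_k=D+\frac1a\sum_{i>k}z_iz_i^\top,\qquad h_k=\frac1a\sum_{i>k}\xi_iz_i-D\Sigma^{1/2}\mu_0,\\
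G_k=(H_k+k)^{-1},\qquad w_k(\zeta)=G_k(\zeta+h_k),
\end{gather*}
where $\zeta\in\R^n$ is an external field. The two endpoints are
\[
w_0(0)=\Sigma^{1/2}(\hat\mu_\eta-\mu_0),\qquad
w_*:=w_m(\sqrt m\,g)=\frac{Sg}{\sqrt m}-b=\Sigma^{1/2}(\hat\mu_\eta^{\seq}-\mu_0).
\]
Under this change of variables $\|\cdot\|_\eta$ becomes $\|\cdot\|_*$. For $k\ge1$ let
\[
\check G_k=(H_k+k-1)^{-1},\qquad\check w_k(\zeta)=\check G_k(\zeta+h_k),\qquad Q_k=a+z_k^\top\check G_kz_k.
\]
The Sherman--Morrison formula and the definitions give, at a common field $\zeta$,
\begin{equation}\label{eq:SM}
w_{k-1}=\check w_k+\frac{\xi_k-\ip{z_k}{\check w_k}}{Q_k}\,\check G_kz_k,\qquad
w_k=\check w_k-G_k\check w_k=\check w_k-\check G_kw_k.
\end{equation}

\subsubsection*{The field}
By Chebyshev's and Markov's inequalities, for large $C$ the set
\[
\cT=\big\{w:\ |\sigma_\xi^2+\|w\|^2-1|\le Cm^{-1/2},\ \|w+b\|_4\le Cm^{-1/4}\big\}
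\]
satisfies $\Prob(w_*\in\cT)\ge3/4$. Fix $w^\circ\in\cT$. We take the following variables, independent of each other and of the data.
\begin{itemize}
\item $V_i$ has the law of $\xi_i-\ip{z_i}{w^\circ}$. So $\|V_i\|_{\psi_2}\le C$ and $\E V_i^2=1+O(m^{-1/2})$.
\item $y_i\in\R^n$ has independent centered coordinates, and $y_{ij}$ is supported on the two roots of $x^2-2(\E Z_{ij}^3)x-1/2$. So $|y_{ij}|\le C$, $\E y_{ij}^2=1/2$ and $\E y_{ij}^3=\E Z_{ij}^3$.
\item $g_i\sim\mathcal N(0,I_n)$.
\end{itemize}
The coordinates of $z_i'=y_i+g_i/\sqrt2$ have the same first three moments as those of $z_i$. Fix $t\in[1,\sqrt N]$ and define
\[
\zeta_k=\sum_{i\le k}V_iy_i,\qquad
U_k=\max_{0\le j\le k}\sum_{i\le j}\Big(\frac14-\frac{V_i^2}2\Big),\qquad
\kappa_k=t^2+U_k+\frac12\sum_{i\le k}V_i^2.
\]
The field at stage $k$ is $\zeta_k+\sqrt{\kappa_k}\,g$. In law it is $\sum_{i\le k}V_iz_i'$ plus Gaussian noise of variance $t^2+U_k$. The term $U_k$ ensures $\kappa_k\ge t^2+k/4$. We have $U_k\le k/4$. The increments of the walk have mean at most $-1/8$, are bounded above, and have bounded variance, so an exponential supermartingale gives
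\begin{equation}\label{eq:U}
\Prob(U_m>x)\le e^{-cx}.
\end{equation}

\subsubsection*{The test function}
Fix a closed set $\cA\subset\cT$ with $\Prob(w_*\in\cA)\ge1/2$. Apply (T4) in $(\R^n,\|\cdot\|_*)$ to $f_0=\dist_*(\cdot,\cA)\wedge1$ with $s=t/\sqrt N$, and call the result $f$. Note that $0\le f\le3$. Let
\[
M_k=\E_gf\big(w_k(\zeta_k+\sqrt{\kappa_k}\,g)\big).
\]

\subsection{Outline for Theorem \ref{thm:main}}
We bound an exponential moment of $M_0$ by one of $M_m$, removing one observation at a time.

(\emph{\textbf{Step 1}: A priori estimates}). Along the path, $G_k$ behaves like $N_k^{-1}$ times a matrix of effective rank at most $CN_k$. Also, the residual of the next observation has variance $1+O(tN_k^{-1/2})$.

(\emph{\textbf{Step 2}: One replacement}). By \eqref{eq:SM}, observation $k$ acts as a field $Vz_k$, where the residual $V$ depends on $z_k$ and on $g$. We replace $Vz_k$ by $V_kz_k'$. The dependence between $V$ and $z_k$ produces a drift, which the change from $\check G_k$ to $G_k$ reproduces. We never replace the law of $V$ by a Gaussian law. This is why no delocalization of $\mu_0$ is needed.

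(\emph{\textbf{Step 3}: Summation}). The errors are summable in $k$. Given $(V_i)$, the final field has independent coordinates, so one-dimensional estimates compare it with $\sqrt m\,g$.

\section{A priori estimates}\label{sec:apriori}

\subsection{The resolvents}
For suitably large constants, let
\[
\Omega_j=\{Q_j\ge1/2,\ \|\check G_jz_j\|_*^2\le C/N_j\}.
\]
Let $\cE_k$ be the event that $\Omega_j$ holds for all $j>k$ and that, for all $j\ge k$,
\begin{equation}\label{eq:good}
\|G_j\|_{\op}\le\frac{21}{N_j},\qquad|a+\tr G_j-1|\le\frac{C\sqrt N}{N_j},\qquad|\tr G_j^2-q_j|\le\frac{C\sqrt N}{N_j^2}.
\end{equation}
The event $\cE_k$ depends only on $(z_i)_{i>k}$, and $\cE_{k-1}\subset\cE_k\cap\Omega_k$.

\begin{proposition}\label{prop:resolvent}
We have $\Prob(\cE_0^c)\le Ce^{-cN}$. On $\cE_k$, with $r=N_k$,
\begin{equation}\label{eq:T}
\|S^{-1/2}G\|_{\op}\le C/r,\qquad\|S^{-1/2}G\|_F^2\le C/r
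\end{equation}
for $G=G_k$ and, if $k\ge1$, for $G=\check G_k$. Moreover, on $\cE_k$ and conditionally on $(z_i)_{i>k}$,
\begin{equation}\label{eq:Q}
\|\one_{\Omega_k}/Q_k-1\|_{L^p}\le C_pr^{-1/2},\qquad\big\|\,\|\check G_kz_k\|^2-q_k\big\|_{L^p}\le C_pr^{-3/2}.
\end{equation}
\end{proposition}

\begin{proof}
We reveal the rows in the order $m,m-1,\dots,1$. With $r=N_k$, put
\[
P_k=rG_k,\qquad x_k=\tr P_k+ra-r,\qquad x_k'=r-\tr P_k^2,\qquad\bar x_k=r-r^2q_k,
\]
and $u_k=(x_k,x_k'-\bar x_k)$. Then $u_m=0$, and \eqref{eq:good} amounts to $\|P_j\|_{\op}\le21$ and $\|u_j\|\le C\sqrt N$. We have $\bar x_k=rN(1-d)/(N+kd)\in[0,2N]$. As a function of real $k$ it has derivative $\bar x_k^2/r^2$, so
\begin{equation}\label{eq:xbar}
\bar x_{k-1}-\bar x_k=-\bar x_k^2/r^2+O(N/r^2).
\end{equation}
Let $k_*$ be the largest $k$ with $\|P_k\|_{\op}>21$ or $\|u_k\|>N/10$. Set $k_*=-1$ if there is none.

\smallskip\noindent(\textbf{Step 1}). We compute one increment for $k>k_*\vee0$. Write $P=P_k$, $z=z_k$ and $W=P-P^2$. The key fact is that $P$ is close to a projection:
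\begin{equation}\label{eq:W}
\|W\|_{\tr}+ra\le CN.
\end{equation}
Indeed, $ra\le2N$ by \eqref{eq:basic}, and $\tr W+ra=x_k+x_k'=O(N)$. Also $\|P\|_{\op}\le\min\{21,r/k\}\le1+CN/r$ and $\tr P\le2r$. So the negative part of $W$ has trace $O(N)$.

Let $\check P=(r-1)\check G_k=P-W(r-P)^{-1}$. By \eqref{eq:W},
\[
\tr\check P=\tr P-\frac{\tr W}r+O\Big(\frac N{r^2}\Big),\qquad
\tr\check P^2=\tr P^2-\frac{2\tr(PW)}r+O\Big(\frac N{r^2}\Big).
\]
With $Q=(r-1)a+z^\top\check Pz$ we have $P_{k-1}=\check P-\check Pzz^\top\check P/Q$. Put
\[
A_1=(r-1)a+z^\top(\check P-\check P^2)z,\qquad A_2=z^\top(\check P^2-\check P^3)z,\qquad\alpha_i=A_i/Q.
\]
Then $|\alpha_i|\le C$, $\tr P_{k-1}=\tr\check P-1+\alpha_1$, and $\tr P_{k-1}^2=\tr\check P^2-1+2\alpha_2+\alpha_1^2$. Hence
\begin{equation}\label{eq:incr}
\begin{aligned}
x_{k-1}-x_k&=\alpha_1-(x_k+x_k')/r+O(N/r^2),\\
x_{k-1}'-x_k'&=2\tr(PW)/r-2\alpha_2-\alpha_1^2+O(N/r^2),
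\end{aligned}
\end{equation}
where the error terms do not depend on $z$.

In the rest of this step, expectations are over $z$. We have $\E Q=r+x_k+O(1)$, and $\bar\alpha_i=\E A_i/\E Q=O(N/r)$. More precisely,
\[
\bar\alpha_1=\frac{x_k+x_k'}r+O\Big(\frac{N(1+|x_k|)}{r^2}\Big),\qquad
\bar\alpha_2=\frac{\tr(PW)}r+O\Big(\frac{N(1+|x_k|)}{r^2}\Big).
\]
By (T1) and \eqref{eq:W}, the centered variable $A_i-\bar\alpha_iQ$ has $\psi_1$ norm $O(\sqrt N)$. Also $\|Q-\E Q\|_{\psi_1}\le C\sqrt r$ and $\Prob(Q<r/2)\le2e^{-cr}$. Thus $\|\alpha_i-\bar\alpha_i\|_{\psi_1}\le C\sqrt N/r$. The identity
\[
(\alpha_i-\bar\alpha_i)\,\E Q=(A_i-\bar\alpha_iQ)-(\alpha_i-\bar\alpha_i)(Q-\E Q)
\]
then gives $|\E\alpha_i-\bar\alpha_i|\le C\sqrt N/r^{3/2}$. Inserting these bounds in \eqref{eq:incr} and using \eqref{eq:xbar}, we get
\[
\|\E u_{k-1}-u_k\|\le\frac{CN}{r^2}\|u_k\|+\frac{C\sqrt N}{r^{3/2}},\qquad
\|u_{k-1}-\E u_{k-1}\|_{\psi_1}\le\frac{C\sqrt N}r.
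\]

\smallskip\noindent(\textbf{Step 2}). The sums $\sum_kN/N_k^2$ and $\sum_k\sqrt N/N_k^{3/2}$ are bounded. By (T2), the martingale part of $u$, stopped at $k_*$, stays below $\sqrt N$ with probability at least $1-Ce^{-cN}$. On this event Gronwall's inequality gives $\|u_k\|\le C\sqrt N<N/10$ for all $k\ge k_*\vee0$. Since $\|P_k\|_{\op}\le N_k/k$, it follows that $k_*<N/20$.

\smallskip\noindent(\textbf{Step 3}). Let $k_0=\lceil N\rceil$ and $k_1=\lceil N/20\rceil$. Condition on $(z_i)_{i>k_0}$, with $\|u_{k_0}\|\le C\sqrt N$. We show that $H_{k_1}\succeq N/20$ with probability at least $1-Ce^{-cN}$. This gives $\|P_k\|_{\op}\le20$ for $k\le k_1$, and so $k_*=-1$.

We add rows $k_0,\dots,k_1+1$ to $H=H_{k_0}$. We maintain a number $\ell$ such that $G=(H+\ell)^{-1}\succ0$ and $\tr G$ never increases. Start with $\ell=k_0-N/4$. Since $\|G_{k_0}\|_{\op}\le1/N$ and $q_{k_0}\le1/(2N)$,
\[
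a+\tr G\le a+\tr G_{k_0}+\tfrac N3\tr G_{k_0}^2\le\tfrac76+CN^{-1/2}.
\]
Let $R$ be a large constant and $\rho=1-R^{-1/2}$. Before adding a row, increase $\ell$ by $R$ if $\|G\|_{\op}>1/R$. Each such increase lowers $\tr G$ by at least $1/(2R)$, so these increases total at most $4R^2$. Now $\|G\|_{\op}\le1/R$. Add the row $z$ and decrease $\ell$ by
\[
\Delta=\rho^2\,\frac{\min\{z^\top G^2z/\tr G^2,\ \sqrt R\}}{\max\{a+z^\top Gz,\ 1\}}\in[0,\sqrt R].
\]
The matrix $G'=(G^{-1}-\Delta)^{-1}$ commutes with $G$, and $G\preceq G'\preceq G/\rho$. So
\[
\tr G'-\tr G\le\frac{\Delta\tr G^2}\rho\le\frac{\rho\,z^\top G^2z}{a+z^\top Gz}\le\frac{z^\top G'^2z}{a+z^\top G'z}.
\]
The right side is the decrease in trace caused by the new row. Hence $\tr G$ does not increase.

The variable $z^\top G^2z/\tr G^2$ has mean $1$ and bounded variance, and $\var(z^\top Gz)\le C/R$. For $R$ and $N$ large, the conditional mean of $\Delta$ is therefore at least $0.85<6/7$. By Azuma's inequality, with probability at least $1-Ce^{-cN}$ the final $\ell$ is at most
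\[
0.75N-0.85\cdot0.95N+0.005N+O(1)\le-N/20.
\]

\smallskip\noindent(\textbf{Step 4}). Suppose \eqref{eq:good} holds at $j=k$. Then $G_k^{-1}\succeq\frac12(D+r/21)\succeq crS^{-1}$, because $r\le2m$. Together with $\tr G_k\le C$ and $G_k\preceq\check G_k\preceq(1+C/r)G_k$, this gives \eqref{eq:T}. It also gives $a+\tr\check G_k=1+O(r^{-1/2})$ and $\tr\check G_k^2=q_k+O(r^{-3/2})$. By (T1), $\Omega_k$ fails with conditional probability at most $Ce^{-cr}$, and \eqref{eq:Q} holds. Summing these probabilities over $k$ completes the proof.
\end{proof}

We record a consequence. For fixed $w$ put $V^\circ=\xi_k-\ip{z_k}w$ and $V=\one_{\Omega_k}V^\circ/Q_k$, and integrate over $(z_k,\xi_k)$. Since $\E[Vz_k+w]=\E[(V-V^\circ)z_k]$, Bessel's inequality and \eqref{eq:Q} give, on $\cE_k$,
\begin{equation}\label{eq:V}
\|V-V^\circ\|_{L^p}+\|\E[Vz_k+w]\|\le C_pN_k^{-1/2}(\sigma_\xi^2+\|w\|^2)^{1/2}.
\end{equation}

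\subsection{The variance of the next residual}
For $1\le k\le m$ let
\[
\mathsf v_k=\sigma_\xi^2+\E_g\|\check w_k(\zeta_{k-1}+\sqrt{\kappa_{k-1}}\,g)\|^2,\qquad\Upsilon_k=\sqrt{N_k}\,|\mathsf v_k-1|.
\]
For large $C$ let $\cB_k=\{\kappa_{k-1}\le CN_k,\ \mathsf v_k\le C\}$.

\begin{proposition}\label{prop:energy}
We have $\Prob(\cE_k\setminus\cB_k)\le Ce^{-cN_k}$. For every $A>0$ there is $C_A=C(A,K)$ such that $\E[\one_{\cE_k\cap\cB_k}e^{At\Upsilon_k}]\le e^{C_At^2}$.
\end{proposition}

\begin{proof}
Both claims follow once we show, for $1\le x\le\sqrt{N_k}$, that on $\cE_k$ and outside an event of probability $Ce^{-cx^2}$,
\begin{equation}\label{eq:energy}
\kappa_{k-1}\le CN_k,\qquad\Upsilon_k\le C(t+x).
\end{equation}
Write $\zeta=\zeta_{k-1}$ and $\kappa=\kappa_{k-1}$. For $j\ge k$ let $e_j=\sigma_\xi^2+\E_g\|w_j(\zeta+\sqrt\kappa g)\|^2$.

First consider $j=m$. By \eqref{eq:basic},
\[
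me_m=N-2\ip{Sb}\zeta+\|S\zeta\|^2/m+\kappa d.
\]
Let $s=\frac12\sum_{i<k}V_i^2$. By (T2) and \eqref{eq:U}, with the required probability $s=k/2+O(x\sqrt{N_k})$ and $U_m\le x^2$. This bounds $\kappa$. Given $(V_i)$, the coordinates of $\zeta$ are independent and centered, with variance $s$ and $\psi_2$ norm $O(\sqrt s)$. So (T1) and Hoeffding's inequality give, with the required probability,
\begin{equation}\label{eq:em}
me_m=N+kd+O\big(t^2+x\sqrt{N_k}\big).
\end{equation}

Next fix $\zeta,\kappa$ and reveal the observations $j=m,\dots,k+1$. Put $r=N_j$, $\check w=\check w_j(\zeta+\sqrt\kappa g)$ and $V=\one_{\Omega_j}(\xi_j-\ip{z_j}{\check w})/Q_j$. On $\cE_j\cap\Omega_j$, \eqref{eq:SM} gives $e_{j-1}=e_j(1+I_j)$ with
\[
I_j=e_j^{-1}\E_g\big[2\ip{\check G_j\check w}{Vz_j+\check w}+V^2\|\check G_jz_j\|^2\big]+O(r^{-2}).
\]
The last term does not depend on $(z_j,\xi_j)$. We use this formula to define $I_j$ on all of $\cE_j$, and set $I_j=q_j$ off $\cE_j$. By \eqref{eq:T}, \eqref{eq:Q} and \eqref{eq:V}, conditionally on the past,
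\[
\|I_j\|_{\psi_1}\le C/r,\qquad\E I_j=q_j+O(r^{-3/2}).
\]
The same two estimates hold for $\log(1+I_j\vee(-1/2))$. The truncation is inactive for all $j>k$, except with probability $Ce^{-cN_k}$. Also $\sum_{j>k}q_j=\log\frac m{N+kd}+O(1/N_k)$. By (T2), on $\cE_k$ and with the required probability,
\[
\log\frac{e_k}{e_m}=\log\frac m{N+kd}+O\Big(\frac x{\sqrt{N_k}}\Big).
\]
Combining this with \eqref{eq:em} and $\mathsf v_k=e_k(1+O(1/N_k))$ proves \eqref{eq:energy}.
\end{proof}

\section{Replacing one observation}\label{sec:step}

The first two lemmas share the following setting. Let $1\le\kappa\le Cr$, and put
\[
\sigma=\sqrt{\kappa/r},\qquad\delta=(\kappa r)^{-1/2}+\kappa^{-3/2}.
\]
Let $T$ be a matrix with $\|T\|_{\op}\le C$ and $\|T\|_F^2\le Cr$. Let $F:\R^n\to\R$ be smooth, and suppose that at every point
\begin{equation}\label{eq:F}
|\ip{\nabla F}x|\le\sigma\|Tx\|,\qquad|\nabla^2F[x,x']|\le\sigma^2\|Tx\|\|Tx'\|.
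\end{equation}
Let $(z,\xi)$ be one observation as in Assumption \ref{ass}, and set $\psi(v)=\E F(g+vz/\sqrt\kappa)$.

\subsection{Decoupling the residual from its row}

\begin{lemma}\label{lem:decouple}
Let $B$ satisfy $\|Bx\|\le\|Tx\|$ for all $x$. Let $V=V^{(0)}+V^{(1)}\frac{\sqrt\kappa}r\ip{Bz}g$, where $V^{(0)},V^{(1)}$ are functions of $(z,\xi)$ with $\|V^{(0)}\|_{\psi_2}\le C$ and $|V^{(1)}|\le2$. Then for every function $\rho$ of $(z,\xi)$,
\[
\Big|\E\,\rho\Big[F\Big(g+\frac{Vz}{\sqrt\kappa}\Big)-\frac V{\sqrt\kappa}\ip{\nabla F(g)}z-\psi(V)\Big]\Big|\le C\delta\|\rho\|_{L^8}.
\]
\end{lemma}

\begin{proof}
\noindent(\textbf{Step 1}: \emph{a bounded score}). Let $L=\kappa^{1/4}$. Let $p\propto e^{-\mathsf h}$ be the density with $\mathsf h'(x)=(-L)\vee x\wedge L$. It is within $Ce^{-L^2/2}$ of $\mathcal N(0,1)$ in total variation, and its moments are bounded uniformly in $L$. So we can couple $g$, coordinate by coordinate, with $\tilde g\sim p^{\otimes n}$ such that $\|g_j-\tilde g_j\|_{L^4}\le C\kappa^{-10}$. Then $\sigma\|T(g-\tilde g)\|_{L^4}\le C\kappa^{-9}$. By \eqref{eq:F}, replacing $g$ by $\tilde g$ everywhere, including in $V$ and $\psi$, changes the left side by at most $C\kappa^{-9}\|\rho\|_{L^8}$. For the rest of this proof, $g\sim p^{\otimes n}$.

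\smallskip\noindent(\textbf{Step 2}: \emph{reduction to a covariance}). Let $\Phi(v)=F(g+vz/\sqrt\kappa)$. Put $\Psi_v(x)=(x-v)_+$ for $v>0$ and $\Psi_v(x)=(v-x)_+$ for $v<0$. Taylor's formula reads
\[
\Phi(V)=\Phi(0)+V\Phi'(0)+\int\Psi_v(V)\Phi''(v)\,dv.
\]
The same formula holds for $\psi=\E\Phi$, and $\psi'(0)=0$. Since $\Phi(0)$ is independent of $\rho$, the expectation in the lemma equals $\int\cov(\rho\Psi_v(V),\Phi''(v))\,dv$.

Fix $v$. Put $\theta=v/\sqrt\kappa$, $\sY=g+\theta z$, $H=\rho\Psi_v(V)$ and $H_1=\rho\Psi_v'(V)V^{(1)}$. Then
\begin{equation}\label{eq:gradH}
\nabla_gH=(\sqrt\kappa/r)H_1Bz.
\end{equation}
Let $\mathsf n=\|H\|_{L^4}+\|H_1\|_{L^4}$. All moments of $V$ are bounded, so $\mathsf n\le C(1+|v|)^{-8}\|\rho\|_{L^8}$. As $\delta=(\sigma+\kappa^{-1/2})/\kappa$, it suffices to prove
\begin{equation}\label{eq:cov}
\big|\cov\big(H,\nabla^2F(\sY)[z,z]\big)\big|\le C(1+|v|)^6(\sigma+\kappa^{-1/2})\,\mathsf n.
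\end{equation}
The left side is at most $C\kappa\mathsf n$, which settles the case $|v|>\kappa^{1/4}$. So assume $|\theta|L\le1$.

\smallskip\noindent(\textbf{Step 3}: \emph{conditioning on $\sY$}). Write $\E'=\E[\,\cdot\mid\sY]$. Given $\sY$, the $z_j$ are independent, with laws tilted by $p(\sY_j-\theta z_j)$. Since $|\log p(y-\theta z_j)-\log p(y)|\le|z_j|$, all their conditional moments are bounded uniformly in $\sY$. For the same reason, the density of $\sY_j$ is within a constant factor of $p$, which is log-concave with bounded variance. Hence $\sY$ satisfies a Poincar\'e inequality with constant $C$.

Let $s_j=\mathsf h'(g_j)$, and put
\[
\bar z=\E'z,\quad\tilde z=z-\bar z,\quad\bar s=\E's,\quad\tilde s=s-\bar s,\quad\nu_j=\E'\tilde z_j^2.
\]
Then $|\bar s_j|\le L$ and $|\tilde s_j|\le|\theta|(C+|z_j|)$. For a function $\Theta$ of $(z,\xi,\sY)$, with $\partial_j=\partial/\partial\sY_j$,
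\begin{equation}\label{eq:diff}
\partial_j\E'\Theta=\E'[\partial_j\Theta-\tilde s_j\Theta].
\end{equation}
As functions of $\sY_j$, therefore,
\[
|\bar z_j'|+|\nu_j'|\le C|\theta|,\qquad|\nu_j''|\le C,\qquad-C\le\bar s_j'\le1.
\]
The $\bar z_j$ are independent and centered, so $\|T\bar z\|_{L^4}\le C|\theta|\sqrt r=C|v|/\sigma$.

The logarithmic derivative of the density of $\sY_j$ is $-\bar s_j$. So the adjoint of the gradient is $\nabla^*u=\sum_j(\bar s_ju_j-\partial_ju_j)$. Integrating by parts twice gives
\begin{equation}\label{eq:div}
\E(\nabla^*u)^2=\E\sum_j\bar s_j'u_j^2+\E\sum_{j,l}\partial_ju_l\,\partial_lu_j\le\E\|u\|^2+\E\|\nabla u\|_F^2.
\end{equation}

Put $\Theta_{jl}=\tilde z_j\tilde z_l-\one_{j=l}\nu_j$. With $F$ evaluated at $\sY$, decompose
\[
\nabla^2F[z,z]=2\nabla^2F[\bar z,\tilde z]+\sum_{j,l}\Theta_{jl}\partial_{jl}F+\nabla^2F[\bar z,\bar z]+\sum_j\nu_j\partial_{jj}F=:J_1+J_2+J_3+J_4.
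\]

\smallskip\noindent(\textbf{Step 4}: \emph{the terms $J_1,J_2$}). Both have conditional mean zero. First, $\E'J_1^2\le C\sigma^4\|T\bar z\|^2$, so $|\cov(H,J_1)|\le C\sigma|v|\mathsf n$.

Next let $\Gamma_{jl}=\E'[H\Theta_{jl}]$. Then $\cov(H,J_2)=\sum_j\E[\partial_jF\;\nabla^*\Gamma_{j\cdot}]$, and $\|\nabla F\|\le C\sigma$. By \eqref{eq:div},
\[
|\cov(H,J_2)|\le C\sigma\Big(\E\sum_{j,l}\Gamma_{jl}^2+\E\sum_{i,j,l}(\partial_i\Gamma_{jl})^2\Big)^{1/2}.
\]
The $\Theta_{jl}$ with $j\le l$ are conditionally orthogonal, with bounded second moments. So Bessel's inequality gives $\sum\Gamma_{jl}^2\le C\E'H^2$. By \eqref{eq:diff},
\[
\partial_i\Gamma_{jl}=\E'[\Theta_{jl}\,\partial_{g_i}H]+\E'[H(\partial_i\Theta_{jl}-\tilde s_i\Theta_{jl})].
\]
The squares of the first terms sum to at most $C\E'\|\nabla_gH\|^2$, again by Bessel. In the second terms, $\partial_i\Theta_{jl}-\tilde s_i\Theta_{jl}$ is a product of conditionally centered factors, one for each distinct index among $i,j,l$. (For the factor with index $i$, apply \eqref{eq:diff} to $1$, $\tilde z_i$ or $\Theta_{ii}$.) Products with different index sets are orthogonal, and each set occurs at most six times. So these squares sum to at most $C\E'H^2$. Finally $\|\nabla_gH\|_{L^2}\le C\mathsf n$ by \eqref{eq:gradH}. Thus $|\cov(H,J_2)|\le C\sigma\mathsf n$.

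\smallskip\noindent(\textbf{Step 5}: \emph{the terms $J_3,J_4$}). These are functions of $\sY$, so we may replace $H$ by $\bar H=\E'H$. By \eqref{eq:gradH} and \eqref{eq:diff},
\[
\nabla\bar H=\frac{\sqrt\kappa}rB\big(\bar z\,\E'H_1+\E'[H_1\tilde z]\big)-\E'[H\tilde s].
\]
The inequalities of Bessel and Poincar\'e give
\begin{equation}\label{eq:Hbar}
\var(\bar H)^{1/2}\le C\|\nabla\bar H\|_{L^2}\le C\Big(\frac{\sqrt\kappa}r(|\theta|\sqrt r+1)+|\theta|\Big)\mathsf n\le\frac{C(1+|v|)}{\sqrt\kappa}\,\mathsf n.
\end{equation}
Since $\|J_3\|_{L^2}\le Cv^2$, we get $|\cov(H,J_3)|\le C(1+|v|)^3\kappa^{-1/2}\mathsf n$.

For $J_4$, put $u_j=\nu_j\partial_jF$ and $\chi_j=\bar s_j\nu_j-\nu_j'$. Then $J_4=-\nabla^*u+\ip{\nabla F}\chi$. The first part contributes $|\E\ip{\nabla\bar H}u|\le C\sigma\|\nabla\bar H\|_{L^2}$. The $\chi_j$ are independent and centered, and $|\chi_j'|\le C(1+L|\theta|)\le C$. So the Poincar\'e inequality gives
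\[
\var\big(\ip{\nabla F}\chi\big)^{1/2}\le C\sigma^2\|T\chi\|_{L^2}+C\sigma\le C\sigma\sqrt\kappa.
\]
With \eqref{eq:Hbar}, this yields $|\cov(H,J_4)|\le C\sigma(1+|v|)\mathsf n$. This proves \eqref{eq:cov}.
\end{proof}

\subsection{Changing the laws of the row and the residual}

\begin{lemma}\label{lem:CF}
For every $\theta\in\R$ there is a vector $\sY_\theta$ with the law of $g+\theta z$, whose $j$-th coordinate is a function of $g_j$, such that
\begin{equation}\label{eq:CF}
\|\sY_{\theta,j}-g_j\|_{L^2}\le C\theta^2,\qquad
\Big\|\sY_{\theta,j}-g_j-\frac{\theta^2}2g_j-\frac{\theta^3}6(\E z_j^3)(g_j^2-1)\Big\|_{L^2}\le C\theta^4.
\end{equation}
The function $\psi_0=\psi-\psi(0)$ satisfies $|\psi_0(v)|\le Cv^2\kappa^{-1/2}$, and
\begin{equation}\label{eq:psi}
\psi_0(v)=\gamma v^2+\varrho(v)+O(v^4\kappa^{-3/2}),\qquad|\gamma|\le\frac C{\sqrt\kappa},\quad\varrho(0)=0,\quad|\varrho'(v)|\le\frac{C(1+v^4)}\kappa.
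\end{equation}
Here $\gamma$ and $\varrho$ depend on the law of $z$ only through the moments $\E z_j^3$.
\end{lemma}

\begin{proof}
The bounds \eqref{eq:CF} are a Cornish--Fisher expansion. Drop the index $j$ and take the monotone coupling. The bounds are trivial for $|\theta|\ge1$. Differentiating the distribution function in $\theta$ gives
\[
\partial_\theta\sY_\theta=\bar z_\theta(\sY_\theta),\qquad
\bar z_\theta(y)=\E[z\mid g+\theta z=y]=\frac{\E[ze^{\theta yz-\theta^2z^2/2}]}{\E e^{\theta yz-\theta^2z^2/2}}.
\]
For $|\theta|(1+|y|)\le1$, Taylor expansion gives
\[
\bar z_\theta(y)=\theta y+\tfrac12\theta^2(\E z^3)(y^2-1)+O\big(|\theta|^3(1+|y|)^3\big).
\]
For $|\theta|\le1$ the remaining $y$ have probability $O(\theta^{24})$ under the law of $\sY_\theta$, and all terms are bounded in $L^8$. So the expansion holds at $y=\sY_\theta$ with error $O(|\theta|^3)$ in $L^4$. Integrating gives $\|\sY_\theta-g\|_{L^4}\le C\theta^2$. Substituting this and integrating again gives \eqref{eq:CF}.

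The errors in \eqref{eq:CF} are centered and independent across $j$, and $\sigma\|T\|_F\le C\sqrt\kappa$. With $\theta=v/\sqrt\kappa$, \eqref{eq:F} gives the bound on $|\psi_0|$. It also gives $\psi=\psi_*+O(v^4\kappa^{-3/2})$, where
\[
\psi_*(v)=\E F\Big(g+\frac{v^2}{2\kappa}g+\frac{v^3}{\kappa^{3/2}}\chi\Big),\qquad\chi_j=\tfrac16(\E z_j^3)(g_j^2-1).
\]
Let $\gamma=\E\ip{\nabla F(g)}g/(2\kappa)$. Differentiating $\psi_*$ and using \eqref{eq:F} gives $|\psi_*'(v)-2\gamma v|\le C(1+v^4)/\kappa$. This proves \eqref{eq:psi}.
\end{proof}

\begin{lemma}\label{lem:typical}
For $w,w'\in\cT$ we have $W_2(\ip{z_k}w,\ip{z_k}{w'})\le Cm^{-1/16}$.
\end{lemma}

\begin{proof}
Let $J=\{j:|b_j|>m^{-1/8}\}$, so $|J|\le m^{1/4}$. Then
\[
\|(w-w')_J\|\le|J|^{1/4}\|w-w'\|_4\le Cm^{-3/16}.
\]
It follows that $\|w_{J^c}\|^2$ and $\|w'_{J^c}\|^2$ differ by at most $Cm^{-3/16}$. Also $\|w_{J^c}\|_4\le Cm^{-1/16}$. By (T3), $\sum_{j\notin J}z_{kj}w_j$ is within $Cm^{-1/16}$ of $\mathcal N(0,\|w_{J^c}\|^2)$ in $W_2$. The same holds for $w'$. Use these couplings off $J$ and the identity coupling on $J$.
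\end{proof}

\subsection{The replacement inequality}
Let $\cF_k$ be generated by $(z_i,\xi_i)_{i>k}$ and $(V_i,y_i)_{i<k}$. Define
\[
M_k'=\E\big[f\big(w_k(\zeta_{k-1}+\sqrt{\kappa_{k-1}}\,g+V_kz_k')\big)\ \big|\ \cF_k,V_k\big],
\]
\[
\pi_k=\frac{\sqrt N}{N_k\sqrt{t^2+k}}+\frac t{(t^2+k)^{3/2}}+\frac{t+m^{-1/16}\sqrt N}{(t^2+k)\sqrt{N_k}}.
\]
The first two terms have bounded sums over $k$. For the third, $\sum_k(t^2+k)^{-1}N_k^{-1/2}\le CN^{-1/2}\log(eN/t^2)$, and $1\le t^2\le N\le m$. Hence
\begin{equation}\label{eq:pi}
\sum_{k=1}^m\pi_k\le C.
\end{equation}

\begin{proposition}\label{prop:step}
There is $c_0=c_0(K)>0$ such that for $0<\lambda\le c_0t\sqrt N$, on $\cE_k\cap\cB_k$,
\[
\E\big[\one_{\Omega_k}e^{\lambda M_{k-1}}\mid\cF_k\big]\le e^{C\pi_k(t^2+t\Upsilon_k)}\,\E\big[e^{\lambda(1+C\pi_k)M_k'}\mid\cF_k\big].
\]
\end{proposition}

\begin{proof}
All expectations are conditional on $\cF_k$. Write $r=N_k$, $\kappa=\kappa_{k-1}$, $z=z_k$ and $\ell=\lambda/\sqrt r$. Then $(t^2+k)/4\le\kappa\le Cr$ and $\ell\le c_0t\le c_0\sqrt\kappa$. Put
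\[
\check w(y)=\check w_k(\zeta_{k-1}+\sqrt\kappa\,y),\qquad F(y)=\sqrt r\,f(\check w(y)),\qquad B=r\check G_k,\qquad T=S^{-1/2}B.
\]
By \eqref{eq:T}, we are in the setting \eqref{eq:F}. The Hessian bound even holds with an extra factor $1/t$. The variable $V=\one_{\Omega_k}(\xi_k-\ip z{\check w(g)})/Q_k$ has the form required in Lemma \ref{lem:decouple}. Let
\[
J(y)=\kappa^{-1/2}\ip{\nabla F(y)}{\check w(y)},\qquad\mathsf m=\psi(0)-\E J(g),
\]
and define
\[
\sX=\E_gF(g+Vz/\sqrt\kappa)-\mathsf m,\qquad\sX'=\sqrt r\,M_k'-\mathsf m.
\]
By \eqref{eq:SM}, $\sqrt r\,M_{k-1}=\sX+\mathsf m$ on $\Omega_k$. We compare $\E e^{\ell\sX}$ with $\E e^{\ell\sX'}$.

\smallskip\noindent(\textbf{Step 1}: \emph{upper bound for $\sX$}). Let $\mathsf L=\kappa^{-1/2}\ip{\nabla F(g)}{Vz+\check w(g)}$. For fixed $g$, its $\psi_1$ norm is at most $Cr^{-1/2}(1+\|\check w(g)\|)$. By \eqref{eq:V}, $|\E\mathsf L|\le C/r$. Also $\|\E_gV^2\|_{\psi_1}\le C\mathsf v_k\le C$.

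On $\Omega_k$ we have $\|Tz\|^2\le Cr$, and off $\Omega_k$ we have $V=0$. So Taylor's formula gives $|\sX-\E_g\mathsf L|\le C\E_gV^2/t$. Thus $\|\sX\|_{\psi_1}\le C/t$, and $\|e^{\ell\sX}\|_{L^8}\le C$ if $c_0$ is small.

Let $\bar\sX=\E_g[\psi_0(V)+\mathsf L]$. Convexity and Lemma \ref{lem:decouple}, applied with $\rho=e^{\ell\sX}$, give
\[
\E e^{\ell\sX}\le\E e^{\ell\bar\sX}+\ell\,\E[e^{\ell\sX}(\sX-\bar\sX)]\le\E e^{\ell\bar\sX}+C\ell\delta.
\]
By Lemma \ref{lem:CF}, $\|\bar\sX\|_{\psi_1}\le C\kappa^{-1/2}$ and $\E\bar\sX^2\le\E\psi_0(V)^2+C(\kappa r)^{-1/2}$. Expanding the exponential to second order, we get
\begin{equation}\label{eq:upper}
\E e^{\ell\sX}\le1+\ell\,\E\psi_0(V)+\frac{\ell^2}2\E\psi_0(V)^2+C\ell\Big(\frac t{\sqrt{\kappa r}}+\frac{t^2}{\kappa^{3/2}}\Big).
\end{equation}

\smallskip\noindent(\textbf{Step 2}: \emph{lower bound for $\sX'$}). Let $w=w_k(\zeta_{k-1}+\sqrt\kappa\,y)$. By \eqref{eq:SM}, $w=\check w(y-w/\sqrt\kappa)$ and $\|w-\check w(y)\|\le C\|\check w(y)\|/r$. Hence
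\[
\sqrt r\,f(w)=F(y)-J(y)+O\big((1+\|\check w(y)\|^2)/r\big).
\]
By \eqref{eq:F},
\[
|J(y)-J(g)|\le C(\sqrt\kappa/r)\,\|T(y-g)\|\,(1+\|\check w(g)\|).
\]
Apply Lemma \ref{lem:CF} to $z_k'$, which has the same third moments as $z$, and take $y=\sY_\theta$ with $\theta=V_k/\sqrt\kappa$. This gives
\begin{equation}\label{eq:Xprime}
\sX'=\psi_0(V_k)+O\big((1+V_k^4)\delta\big).
\end{equation}
Since $e^x\ge1+x+x^2/2+x^3/6$,
\begin{equation}\label{eq:lowerb}
\E e^{\ell\sX'}\ge1+\ell\,\E\psi_0(V_k)+\frac{\ell^2}2\E\psi_0(V_k)^2-C\ell\Big(\frac t{\sqrt{\kappa r}}+\frac{t^2}{\kappa^{3/2}}\Big).
\end{equation}
By Jensen's inequality, $\E e^{\ell\sX'}\ge1/2$ if $c_0$ is small.

\smallskip\noindent(\textbf{Step 3}: \emph{the laws of $V$ and $V_k$}). Both have bounded moments. With $\mathsf w=W_2(V,V_k)$, \eqref{eq:psi} gives
\begin{align*}
|\E\psi_0(V)-\E\psi_0(V_k)|&\le C\big(\kappa^{-1/2}|\E V^2-\E V_k^2|+\mathsf w/\kappa+\kappa^{-3/2}\big),\\
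|\E\psi_0(V)^2-\E\psi_0(V_k)^2|&\le C\big(\mathsf w/\kappa+\kappa^{-3/2}\big).
\end{align*}
By \eqref{eq:V}, $|\E V^2-\E V_k^2|\le C(1+\Upsilon_k)r^{-1/2}$. Let $\mathsf d=\dist_*(\check w(g),\cA)$. Since $\cA\subset\cT$ and $\|\cdot\|\le\|\cdot\|_*$, Lemma \ref{lem:typical} and \eqref{eq:V} give
\[
\mathsf w\le C(r^{-1/2}+m^{-1/16})+\|\mathsf d\|_{L^2}.
\]
We also have $\mathsf w\le C$. By \eqref{eq:T}, $\mathsf d$ is $Cr^{-1/2}$-Lipschitz in $g$, so its variance is $O(1/r)$. Therefore
\[
\|\mathsf d\|_{L^2}\wedge1\le\E[\mathsf d\wedge1]+Cr^{-1/2}\le\E f(\check w(g))+Cr^{-1/2}\le\E M_k'+Cr^{-1/2},
\]
where the last step uses \eqref{eq:Xprime}. Thus $\mathsf w\le C(r^{-1/2}+m^{-1/16}+\E M_k')$.

Combining these bounds with \eqref{eq:upper} and \eqref{eq:lowerb}, and using $\ell\le t\sqrt{N/r}$, we obtain
\[
\log\frac{\E e^{\ell\sX}}{\E e^{\ell\sX'}}
\le C\ell\Big(\frac{t+\Upsilon_k}{\sqrt{\kappa r}}+\frac{t^2}{\kappa^{3/2}}+\frac t\kappa\big(m^{-1/16}+\E M_k'\big)\Big)
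\le C\pi_k\big(t^2+t\Upsilon_k+\lambda\E M_k'\big).
\]
Finally, $e^{s\E M_k'}\E e^{\lambda M_k'}\le\E e^{(\lambda+s)M_k'}$ for $s\ge0$, because the logarithm of a moment generating function is convex. Take $s=C\pi_k\lambda$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\noindent(\textbf{Step 1}: \emph{summing the replacements}). The Gaussian part of the field in $M_k'$ has variance $\kappa_k-(U_k-U_{k-1})\ge t^2$. So \eqref{eq:T} gives, on $\cE_k$,
\[
M_k'\le\E[M_k\mid\cF_k,V_k]+\alpha(U_k-U_{k-1}),\qquad\alpha=\frac C{t\sqrt N}.
\]
Let $c_1\le c_0$ be a small constant, chosen last. With $C$ from Proposition \ref{prop:step}, define $\lambda_0,\dots,\lambda_m$ by
\[
\lambda_m=c_1t\sqrt N,\qquad\lambda_k=\lambda_{k-1}(1+C\pi_k)(1+\pi_k).
\]
By \eqref{eq:pi}, $\lambda_0\ge c\lambda_m$. Put $\Lambda_k=\E[\one_{\cE_k}e^{\lambda_k(M_k+\alpha U_k)}]$.

Recall that $\cE_{k-1}\subset\cE_k\cap\Omega_k$. Since $f\le3$ and $U_k\le k/4$, the exponent in $\Lambda_{k-1}$ is at most $Cc_1N_k$. By Proposition \ref{prop:energy}, for small $c_1$ the event $\cB_k^c$ contributes at most $Ce^{-cN_k}$ to $\Lambda_{k-1}$. On $\cB_k$ we apply Proposition \ref{prop:step}, then Jensen's inequality, then H\"older's inequality with Proposition \ref{prop:energy}:
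\begin{align*}
\Lambda_{k-1}&\le e^{C\pi_kt^2}\,\E\Big[\one_{\cE_k\cap\cB_k}e^{C\pi_kt\Upsilon_k}\exp\Big(\frac{\lambda_k(M_k+\alpha U_k)}{1+\pi_k}\Big)\Big]+Ce^{-cN_k}\\
&\le e^{C\pi_kt^2}\Lambda_k^{1/(1+\pi_k)}+Ce^{-cN_k}.
\end{align*}
By \eqref{eq:pi}, it follows that $\Lambda_0\le e^{Ct^2}(\Lambda_m+C)$.

\smallskip\noindent(\textbf{Step 2}: \emph{the endpoint}). Condition on $\mathbf V=(V_1,\dots,V_m)$. Put $s=\|\mathbf V\|^2$ and $\zeta'=\sum_iV_iz_i'$. Recall that $\|G_mx\|_*=\|S^{1/2}x\|/m$ and $\tr S\le m$. Removing the extra noise of variance $t^2+U_m$ from the field changes $M_m$ by at most $\sqrt{(t^2+U_m)/m}$. So Jensen's inequality and (T5) give
\[
\log\E[e^{\lambda_mM_m}\mid\mathbf V]\le\lambda_m\E[f(w_m(\zeta'))\mid\mathbf V]+\frac{C\lambda_m^2s}{m^2}+\lambda_m\sqrt{\frac{t^2+U_m}m}.
\]
The coordinates of $\zeta'$ are independent. By (T3),
\[
W_2(\zeta_j',\sqrt m\,g_j)\le\frac{C\|\mathbf V\|_4^2}{\sqrt s}+|\sqrt s-\sqrt m|\le\frac{C(\|\mathbf V\|_4^2+|s-m|)}{\sqrt m}.
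\]
(If $s<m/4$, use $\|\mathbf V\|_4^2\le s$.) Couple $\zeta'$ with $\sqrt m\,g$ coordinate by coordinate. The variable $\dist_*(w_*,\cA)$ has variance at most $1/m$ and vanishes with probability at least $1/2$, so $\E f(w_*)\le Ct/\sqrt N$. Using $t^2\le N\le m$, we obtain
\[
\Lambda_m\le\E\exp\Big(Cc_1\Big[t^2+U_m+\frac t{\sqrt m}\big(|s-m|+\|\mathbf V\|_4^2\big)\Big]\Big).
\]
We control $U_m$ by \eqref{eq:U}, and $s-m$ by Bernstein's bound and $\E s=m+O(\sqrt m)$. Each $|V_i|$ is stochastically dominated by $C(1+|\mathcal N(0,1)|)$, so Gaussian concentration gives $\Prob(\|\mathbf V\|_4>C(m^{1/4}+x))\le e^{-x^2}$. For small $c_1$, H\"older's inequality now yields $\Lambda_m\le e^{Ct^2}$.

\smallskip\noindent(\textbf{Step 3}: \emph{conclusion}). We have shown that $\E[\one_{\cE_0}e^{\lambda_0M_0}]\le e^{Ct^2}$ with $\lambda_0\ge ct\sqrt N$. On $\cE_0$, \eqref{eq:T} and $\kappa_0=t^2$ give $f(w_0(0))\le M_0+Ct/\sqrt N$. By Markov's inequality and Proposition \ref{prop:resolvent},
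\begin{equation}\label{eq:final}
\Prob\big(\dist_*(w_0(0),\cA)\wedge1>C_1t/\sqrt N\big)\le e^{-t^2}+Ce^{-cN},\qquad1\le t\le\sqrt N,
\end{equation}
where $C_1=C_1(K)$.

The function $\tilde{\mathsf g}(w)=\mathsf g(\mu_0+\Sigma^{-1/2}w)$ is $1$-Lipschitz for $\|\cdot\|_*$, so $\var\tilde{\mathsf g}(w_*)\le1/m$. We may therefore take
\[
\cA=\cT\cap\big\{w:|\tilde{\mathsf g}(w)-\E\tilde{\mathsf g}(w_*)|\le2/\sqrt m\big\}.
\]
Let $t=\epsilon\sqrt N/(C_1+2)$. If $t\ge1$, then \eqref{eq:final} gives the tail bound of the theorem. If $t<1$, that bound is trivial.

For $\eta=0$ and $m<n$, let $\eta\downarrow0$. Then $\tau$ decreases to its positive value at $\eta=0$, so $\mathsf g$ is $1$-Lipschitz for all the norms $\|\cdot\|_\eta$. The quantities $\hat\mu_\eta,\hat\mu_\eta^{\seq},N,\beta$ converge, and Fatou's lemma gives the tail bound at $\eta=0$.

Finally, a function that is $1$-Lipschitz for the metric $\|x-x'\|_\eta\wedge\beta$ has oscillation at most $\beta$. For such a function, integrating the tail bound gives $|\E\mathsf g(\hat\mu_\eta)-\E\mathsf g(\hat\mu_\eta^{\seq})|\le C\beta/\sqrt N$. Kantorovich duality provides the coupling.\qed

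\section{Remaining proofs for Section \ref{sec:results}}\label{sec:rest}

\subsection{Proof of Corollary \ref{cor:uniform}}
Under these assumptions, \cite[Proposition 2.1]{HX} states that $\tau$ and $\gamma_{\eta,*}$, and hence $\beta$, lie in $[1/C,C]$ and are $C$-Lipschitz in $\eta\in\Xi_K$. Thus $\|x\|\le C\|x\|_\eta$ and $N\ge m(1-\|S\|_{\op})\ge cn$. Theorem \ref{thm:main} gives the claim for a single $\eta$. It also follows that $\eta\mapsto\E\mathsf g(\hat\mu_\eta^{\seq})$ is $C$-Lipschitz.

The singular value decomposition gives
\[
\|\partial_\eta\hat\mu_\eta\|\le n^{-1/2}\|Y\|\big(\eta+\lambda_{\min}(XX^\top)/n\big)^{-3/2},
\]
and $\|Y\|\le C\sqrt n$ with probability at least $1-Ce^{-cn}$. If $0\in\Xi_K$, then $ZZ^\top\succeq cn$ with such probability too. To see this, apply the bound $\|G_0\|_{\op}\le21/N$ of Proposition \ref{prop:resolvent} to the design $Z^\top$, with identity covariance and a sufficiently small penalty. Since $\Sigma\succeq1/(Kn)$, in all cases $\eta\mapsto\hat\mu_\eta$ is $Cn^{3/2}$-Lipschitz on $\Xi_K$ with probability at least $1-Ce^{-cn}$.

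We may assume $\epsilon\ge n^{-1/2}$. A union bound over a net of $Cn^2$ points bounds the probability in the corollary by $Cn^2e^{-n\epsilon^2/C}$. A probability is at most its square root, so the claim follows.\qed

\subsection{Proof of Proposition \ref{prop:lower}}
Here $1+\tau=n/m$, $N=m(n-m)/n$ and $\beta^2=\sigma_\xi^2n/(n-m)$. Since $\|\hat\mu_0\|^2=\xi^\top(ZZ^\top)^{-1}\xi$, the ratio $R=\|\hat\mu_\eta\|_\eta/\beta$ satisfies
\[
R^2\overset d=\frac{\chi_m^2/m}{\chi_{n-m+1}^2/(n-m)},
\]
with independent chi-square variables. The probability in the proposition is at least the minimum of $\Prob(R<1)$ and $\Prob(R>1+2\epsilon)$. The first of these is at least $c$.

For the second, let $l=\min\{m,n-m\}\le2N$. By Stirling's formula for the chi-square density, the events $\{\chi_l^2/l>(1+2\epsilon)^2\}$ and $\{\chi_{l+1}^2/l<(1+2\epsilon)^{-2}\}$ each have probability at least $ce^{-Cl\epsilon^2}$. If $l=m$, use the first event and require the denominator to be at most $1$. If $l=n-m$, use the second and require the numerator to be at least $1$. Each additional requirement has probability at least $c$.\qed

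\end{document}
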